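\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Ll}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}

\title[Willmore flows without rotational symmetry]{Willmore flows without rotational symmetry:\\ fixed conformal class and convergence in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Willmore flow with fixed conformal class for closed surfaces of arbitrary positive genus in $\R^3$. This flow has so far been treated for tori of revolution, where it reduces to a flow of curves. We prove a life-span theorem in terms of curvature concentration and show that, below the energy $8\pi$, convergence can fail in only two ways: the surfaces approach an isothermic surface, or their entire topology collapses to one point. Finitely many reflections suffice to exclude both. We thus obtain global existence and smooth convergence below $8\pi$ for all tori with two mirror planes whose common line misses the torus, and for surfaces of every genus with the prismatic symmetry of Lawson's examples. For the classical Willmore flow in any genus, we prove convergence below $8\pi$ for centrally symmetric surfaces, and for arbitrary surfaces after finitely many M\"obius transformations.
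\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $p\geq1$. An immersion $f\colon\Sigma\to\R^3$ with area measure $\mu$ and mean curvature $H=\frac12(\kappa_1+\kappa_2)$ has the \emph{Willmore energy}
\[
\W(f)=\int_\Sigma H^2\dd\mu .
\]
M\"obius transformations leave this quantity unchanged. By the Li--Yau inequality \cite{LY}, every immersion with $\W(f)<8\pi$ is an embedding.

\subsection{Conformally constrained Willmore surfaces and Willmore flows}
Critical points of $\W$ within a conformal class solve
\begin{equation}\label{eq:EL}
\Delta H+|A^0|^2H=\langle q,A^0\rangle ,
\end{equation}
see \cite{BPP,Sch}. Here $A^0$ is the trace-free second fundamental form. The multiplier $q$ belongs to the finite-dimensional space $\Q(f)$ of transverse traceless tensors, the real parts of holomorphic quadratic differentials. Minimizers exist in every class that contains an immersion with energy below $8\pi$ \cite{KS13,KL,Riv}. The constraint is singular at the \emph{isothermic} immersions, for which $\langle q,A^0\rangle\equiv0$ for some $q\neq0$. All tori of revolution are isothermic.

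For the classical Willmore flow, Kuwert and Sch\"atzle bounded the life-span in terms of the concentration of curvature \cite{KS01,KS02}. They deduced that spheres of energy at most $8\pi$ become round \cite{KS04}. In positive genus, convergence is known near local minimizers \cite{CFS} and for tori of revolution of energy at most $8\pi$ \cite{DMSS}.

Dall'Acqua, M\"uller, Rupp and Schlierf \cite{DMRS} introduced the \emph{conformally constrained Willmore flow} of tori, which projects the gradient onto the variations that preserve the conformal class. They proved convergence for tori of revolution of energy at most $8\pi$, and for certain tori of revolution of arbitrarily large energy. Their analysis takes place on the profile curve, and they point out that the concentration--compactness theory of Kuwert and Sch\"atzle is missing for this flow. We provide such a theory in every genus and use it to remove the rotational symmetry below $8\pi$.

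\subsection{Fixed conformal class without dimension reduction}
Let $G\subset O(3)$ be a finite group acting on $\Sigma$. The trivial group is allowed. We call $f$ \emph{$G$-symmetric} if $f\circ\sigma=\sigma\circ f$ for all $\sigma\in G$, and we write $\Q^G(f)$ for the $G$-invariant elements of $\Q(f)$. Such an $f$ is \emph{degenerate} if $\langle q,A^0\rangle\equiv0$ for some $0\neq q\in\Q^G(f)$. For trivial $G$ this means that $f$ is isothermic. With the unit normal $N$, we consider
\begin{equation}\label{eq:flow}
\partial_tf=vN,\qquad v=-\big(\Delta H+|A^0|^2H\big)+\langle q,A^0\rangle ,
\end{equation}
where $q(t)\in\Q^G(f(t))$ is determined by
\begin{equation}\label{eq:orth}
\int_\Sigma v\,\langle q',A^0\rangle\dd\mu=0\qquad\text{for all }q'\in\Q^G(f(t)).
\end{equation}
For tori this is the flow of \cite{DMRS}, see Proposition \ref{prop:wp}. We call it the \emph{constrained flow}. The \emph{classical flow} is \eqref{eq:flow} with $q=0$. We say that a solution \emph{converges} if it exists for all time and, after reparametrization, tends smoothly to an embedding as $t\to\infty$.

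\begin{theorem}\label{thm:general}
Let $f_0\colon\Sigma\to\R^3$ be $G$-symmetric and non-degenerate with $\W(f_0)<8\pi$. The maximal constrained flow $f\colon[0,T)\times\Sigma\to\R^3$ starting at $f_0$ has at least one of the following properties, where all limits are taken after reparametrization.
\begin{enumerate}[(i)]
\item The flow converges to a solution of \eqref{eq:EL} in the conformal class of $f_0$.
\item Along some $t_j\nearrow T$, M\"obius images of $f(t_j)$ converge weakly in $W^{2,2}$ to a weak conformal embedding with $\langle q_*,A^0\rangle=0$ a.e.\ for some $G$-invariant transverse traceless $q_*\neq0$.
\item There are a point $z\in\Sigma$ fixed by $G$, times $t_j\nearrow T$, points $b_j$ and radii $r_j=o(\diam f(t_j))$ such that $(f(t_j)-b_j)/r_j$ converges smoothly on compact subsets of $\Sigma\setminus\{z\}$ to a proper embedding that solves \eqref{eq:EL}.
\end{enumerate}
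\end{theorem}

In (iii), all handles shrink to one point at a common rate. Alternative (ii) is needed only if the flow reaches a degenerate immersion in finite time or if the multiplier estimate \eqref{eq:M} fails. In particular, the limit in (i) may be isothermic. The underlying life-span theorem holds at every energy level, see Proposition \ref{prop:life} and Corollary \ref{cor:life}.

Our second result excludes (ii) and (iii) by means of finitely many reflections. The \emph{prismatic group} of order $4n$ is generated by the reflections in $n$ equally spaced planes through the $x_3$-axis and in the plane $\{x_3=0\}$.

\begin{theorem}\label{thm:mirror}
Let $f_0$ be $G$-symmetric with $\W(f_0)<8\pi$. Assume one of the following.
\begin{enumerate}[(a)]
\item $\Sigma$ is a torus, $G$ contains a reflection, and no point of $\Sigma$ is fixed by all of $G$.
\item $G$ is the prismatic group of order $4(p+1)$, and $\Sigma/G$ is a quadrilateral with exactly one side in the plane $\{x_3=0\}$.
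\end{enumerate}
Then the constrained flow starting at $f_0$ exists for all time and converges to a conformally constrained Willmore embedding in the conformal class of $f_0$.
\end{theorem}

Case (a) covers every torus with two mirror planes whose common line misses it, and in particular the tori of revolution. Case (b) occurs in every genus. Indeed, a suitable stereographic image of Lawson's surface $\xi_{p,1}$ \cite{Law} is of this type, and its energy is less than $8\pi$ \cite{Kus}.

With sufficiently many mirrors, the limit acquires the continuous symmetry that the initial torus lacks.

\begin{corollary}\label{cor:limit}
For every $\delta>0$ and every conformal class of tori there is $n_0$ with the following property. Let $f_0$ be a torus in this class with $\W(f_0)\leq8\pi-\delta$, symmetric with respect to $n\geq n_0$ equally spaced planes through a line that misses it. Then, up to a M\"obius transformation, the constrained flow converges to a product torus or a two-lobed Delaunay torus in $\mathbb S^3$, and the classical flow converges to the Clifford torus.
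\end{corollary}

\subsection{The classical flow and M\"obius transformations}
The method also applies when $q=0$. We know of no earlier convergence theorem for the classical flow with an explicit energy threshold in genus $p\geq2$.

\begin{theorem}\label{thm:classical}
Let $f_0\colon\Sigma\to\R^3$ satisfy $\W(f_0)<8\pi$.
\begin{enumerate}[(a)]
\item If $f_0$ is $G$-symmetric and no point of $\Sigma$ is fixed by all of $G$, then the classical flow converges to a Willmore embedding of genus $p$. This applies to every centrally symmetric $f_0$.
\item Without any symmetry, the classical flow converges once it has been restarted, at finitely many suitable times, from a suitable M\"obius image.
\item Statement (b) holds for the constrained flow if the conformal class of $f_0$ contains no isothermic weak embedding of energy at most $\W(f_0)$.
\end{enumerate}
\end{theorem}

These results stop short of a complete theory. We do not know whether alternative (ii) can be dropped in the absence of mirrors, and we do not construct the constrained flow from degenerate initial data. The number $n_0$ in Corollary \ref{cor:limit} is not explicit.

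The scheme of life-span estimate and blow-up is due to Kuwert and Sch\"atzle. That a compact blow-up limit forces convergence is the idea of Chill, Fa\v sangov\'a and Sch\"atzle \cite{CFS}. Non-local multipliers were controlled by testing the equation in \cite{Rup23,DMRS}. Three ingredients are added here. The first is a scale-invariant bound for $q$ at the length scale on which the surface carries its topology. The second is a flux identity along mirror curves, which takes over the role of the total hyperbolic curvature in \cite{DMRS}. The third is a gradient inequality for the Lagrangian, which does not require the constraint to be regular.

\subsection{Structure of this article}
Section \ref{sec:prelim} introduces the flow, a normalization by inversions, and the flux identity. Section \ref{sec:est} contains the life-span theorem and the estimate for the multiplier. The results above are proved in Section \ref{sec:conv}. Appendix \ref{app} treats short-time existence and the gradient inequality.

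\section{Geometric preliminaries}\label{sec:prelim}

Immersions are smooth unless they are called weak. We write $g$ for the induced metric, $A$ for the second fundamental form, and $\E=\Delta H+|A^0|^2H$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to $g$. We use the area bound $\mu(f^{-1}(B_\rho(x)))\leq C\W(f)\rho^2$ from \cite{Sim} and the \emph{concentration function}
\[
\varkappa(f,\rho)=\sup_{x\in\R^3}\int_{f^{-1}(B_\rho(x))}|A|^2\dd\mu .
\]

\subsection{The evolution equation}
Along both flows,
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\W(f)=\int_\Sigma\E v\dd\mu=-\|v\|_2^2 .
\end{equation}
Both are invariant under $f\mapsto\rho^{-1}f(\rho^4\,\cdot\,)$. This rescaling multiplies $\|q\|_\infty$ and $\|v\|_2$ by $\rho^2$.

\begin{proposition}\label{prop:wp}
A non-degenerate $G$-symmetric immersion is the initial datum of a unique maximal constrained flow of non-degenerate $G$-symmetric immersions. There are diffeomorphisms $\varphi_t$ commuting with $G$ such that all $f(t)\circ\varphi_t$ induce the same conformal structure. For $t>0$, the velocity is the $L^2(\mathrm d\mu)$-orthogonal projection of $-\E N$ onto the closed span of the variations that preserve the conformal class.
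\end{proposition}

\begin{proof}
For existence and uniqueness, see Appendix \ref{app}. The tensor $vA^0$ is $G$-invariant. Averaging over $G$ shows that \eqref{eq:orth} holds for all $q'\in\Q(f)$. The space $\Q(f)$ is the cokernel of the operator that sends a vector field $X$ to the trace-free part $(L_Xg)^0$. So there is a unique $X(t)$, orthogonal to the conformal Killing fields, with $(L_Xg)^0=2vA^0$. It is $G$-invariant and smooth in $t$. As $\partial_tg=-2vA$, we can take for $\varphi_t$ the flow of $X$.

Thus $\partial_tf$ is the velocity of a family with constant conformal class. The difference $\partial_tf+\E N=\langle q,A^0\rangle N$ is orthogonal to all such velocities, which gives the last claim.
\end{proof}

\subsection{Normalization by inversions}\label{sec:norm}
Let $g_0$ denote the metric of constant curvature and unit area that is conformal to $g$. If $f$ is $G$-symmetric, then $G$ acts by isometries of $g_0$.

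\begin{lemma}\label{lem:norm}
If $\W(f)\leq8\pi-\delta$, there are $b\in\R^3$, $r>0$ and an immersion $\tilde f$ with metric $\tilde g=e^{2\tilde u}g_0$ such that
\begin{equation}\label{eq:norm}
f=b+r\,\frac{\tilde f}{|\tilde f|^2},\qquad |\tilde u|+|\tilde f|\leq C(p,\delta).
\end{equation}
The metrics $g_0$ that occur form a precompact family modulo diffeomorphisms.
\end{lemma}

\begin{proof}
Let $\beta_k$ be the infimum of $\W$ in genus $k$. Kuwert and Sch\"atzle \cite{KS12} prove the last claim and find a M\"obius image $F=\Phi\circ f$ whose metric is $e^{2u}g_0$ with $|u|\leq C(p,\delta)$. They assume that $\W(f)+\delta$ is bounded by $8\pi$ and by $4\pi+\sum_i(\beta_{p_i}-4\pi)$ for each partition $p=\sum_ip_i$ into at least two positive parts. The latter numbers are at least $4\pi^2-4\pi>8\pi$ by \cite{MN}, so their result applies. It also bounds $\diam F$.

If $\Phi(\infty)$ is a finite point within distance $1$ of $F(\Sigma)$, a rigid motion of $F$ serves as $\tilde f$. Otherwise the logarithm of the conformal factor of $\Phi^{-1}$ has bounded oscillation on $F(\Sigma)$. Then $f/r$ obeys the same kind of bounds as $F$ for some $r>0$. We choose $b$ at distance $r$ from $f(\Sigma)$ and put $\tilde f=r(f-b)/|f-b|^2$.
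\end{proof}

We fix one such choice for each $f$. Writing $g=e^{2u}g_0$, we have
\begin{equation}\label{eq:factor}
e^u=r\,|\tilde f|^{-2}e^{\tilde u}\geq cr .
\end{equation}
The density $|A^0|^2\dd\mu$ is the same for $f$ and $\tilde f$. If $r=1$ and $R$ is the reflection in the plane $\tilde f^\perp$, then
\begin{equation}\label{eq:transf}
\langle q,A^0\rangle N\dd\mu=|\tilde f|^2\,\langle q,\tilde A^0\rangle_{\tilde g}\,R\tilde N\dd\tilde\mu .
\end{equation}

A \emph{weak embedding} is an injective conformal map in $W^{2,2}(\Sigma,\R^3)$ whose conformal factor is bounded above and away from zero. Consider immersions $f_j$ with $\W(f_j)\leq8\pi-\delta$. After reparametrizing and passing to a subsequence, the metrics $g_{0,j}$ converge smoothly. If the conformal class is fixed, we take them to be equal. Since $\Delta_{g_{0,j}}\tilde f_j$ is bounded in $L^2$, we may assume that
\begin{equation}\label{eq:weak}
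\tilde f_j\to\tilde f\ \text{uniformly},\qquad \mathrm d\tilde f_j\to\mathrm d\tilde f\ \text{a.e.},\qquad \tilde f_j\rightharpoonup\tilde f\ \text{in }W^{2,2}.
\end{equation}
Then $\tilde A_j\rightharpoonup\tilde A$ in $L^2$ and $\W(\tilde f)\leq\liminf\W(f_j)$. The Li--Yau inequality and the Gauss--Bonnet formula hold for such limits \cite{KL}. Hence $\tilde f$ is a weak embedding with $\int|\tilde A^0|^2\dd\tilde\mu\geq8\pi$, and the set $Z=\tilde f^{-1}(0)$ has at most one point.

\begin{lemma}\label{lem:scale}
If $\W(f)\leq8\pi-\delta$ and $\varkappa(f,\rho)\leq1$, then $\rho\leq C(p,\delta)\,r$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence as in \eqref{eq:weak} with $\varkappa(f_j,\rho_j)\leq1$ and $\rho_j/r_j\to\infty$. For $a>0$ and large $j$, the map $f_j$ sends $\{|\tilde f_j|>a\}$ into $B_{\rho_j}(b_j)$. The integral of $|\tilde A_j^0|^2$ over this set is therefore at most $1$. Letting $j\to\infty$ and then $a\to0$ gives $\int|\tilde A^0|^2\dd\tilde\mu\leq1$, a contradiction.
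\end{proof}

\subsection{Flux through a mirror}
Let $f$ be a $G$-symmetric embedding. Every element of $G$ preserves the inner normal. If $G$ contains the reflection in a plane $e^\perp$, $|e|=1$, the surface therefore meets this plane orthogonally. It does so along the non-empty union $\Gamma$ of closed curves that the reflection fixes. Let $\nu$ be the outer conormal of $\Sigma^+=\{\langle f,e\rangle>0\}$, so that $\mathrm df(\nu)=-e$. For $q\in\Q(f)$ we have $\nabla_i(q^{ij}\partial_jf)=\langle q,A^0\rangle N$, and so
\begin{equation}\label{eq:flux}
\int_{\Sigma^+}\langle q,A^0\rangle\langle N,e\rangle\dd\mu=-\int_\Gamma q(\nu,\nu)\dd s=-\int_\Gamma e^{-u}\,q(\nu_0,\nu_0)\dd s_0 .
\end{equation}
The subscript $0$ refers to $g_0$. If $0\neq q\in\Q^G(f)$, the mixed component of $q$ vanishes on $\Gamma$. Thus $q(\nu,\nu)$ vanishes only at the finitely many zeros of $q$.

\begin{hypothesis}\label{hyp:sign}
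The group $G$ contains a reflection such that, for every $q\in\Q^G$, the function $q(\nu,\nu)$ does not change sign on $\Gamma$.
\end{hypothesis}

This condition depends only on the conformal structure and the action of $G$, so the constrained flow preserves it.

\begin{lemma}\label{lem:sign}
Under Hypothesis \ref{hyp:sign}, every $G$-symmetric embedding is non-degenerate. The hypothesis holds for embedded tori if $G$ contains a reflection, and it holds in case (b) of Theorem \ref{thm:mirror}.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:flux}.

On a flat torus, a reflection with fixed points lifts to $(x,y)\mapsto(x,-y)$, and $\Gamma$ is parallel to the $x$-axis. Transverse traceless tensors are constant, so the invariant ones are multiples of $\mathrm dx^2-\mathrm dy^2$.

In case (b), let $\zeta$ map a fundamental quadrilateral conformally onto a rectangle with sides parallel to the axes. An invariant $q$ has the form $\operatorname{Re}(F\,\mathrm d\zeta^2)$, where $F$ is holomorphic and real on the sides. Near a corner of angle $\pi/k$, take a conformal coordinate $w$ on $\Sigma$ in which the stabilizer acts linearly. Rotation invariance forces $q$ to vanish to order at least $k-2$, while $\mathrm d\zeta^2$ vanishes to order exactly $k-2$. So $F$ is bounded and hence constant. The curves in $\{x_3=0\}$ consist of the $G$-images of a single side, and $q(\nu,\nu)$ has one sign there.
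\end{proof}

\section{Curvature estimates}\label{sec:est}

In Sections \ref{sec:higher} and \ref{sec:life}, $f$ solves \eqref{eq:flow} with arbitrary tensors $q(t)\in\Q(f(t))$, and $\W(f(t))\leq M$. Constants may depend on $M$.

Fix a cut-off function that equals $1$ on $B_{1/2}(0)$ and is supported in $B_1(0)$. Let $\eta_x$ be its translate to $x\in\R^3$, composed with $f$. Then $|\nabla\eta_x|\leq C$ and $|\nabla^2\eta_x|\leq C(1+|A|)$. Put
\[
E_m(x)=\int|\nabla^mA|^2\eta_x^{2m+4}\dd\mu,\qquad Y_m(x)=\int|\nabla^{m+2}A|^2\eta_x^{2m+4}\dd\mu ,
\]
\[
a(x)=\int_{f^{-1}(B_1(x))}|A|^2\dd\mu,\qquad Y(x)=Y_0(x)+\int|A|^6\eta_x^4\dd\mu .
\]
Let $D_m[\phi]$ be the derivative of $E_m(x)$ along the normal velocity $\phi$. It is linear in $\phi$ and is computed from
\begin{equation}\label{eq:var}
\partial_tg=-2\phi A,\qquad\partial_t\nabla^mA=\nabla^{m+2}\phi+\sum_{i+k+l=m}\nabla^i\phi*\nabla^kA*\nabla^lA .
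\end{equation}
The differential inequalities in \cite[proof of Proposition 4.4, and Proposition 4.5]{KS02} are statements about a single immersion. They give a universal $\eps_*>0$ such that
\begin{align}
D_0[-\E]&\leq-cY+Ca&&\text{if }a(x)\leq\eps_*,\label{eq:KS1}\\
D_m[-\E]&\leq-cY_m+C_m(E_m+a)&&\text{if }\|A\|_\infty\leq1.\label{eq:KS2}
\end{align}
It remains to estimate the contribution of $\psi=\langle q,A^0\rangle$.

\subsection{Higher derivatives}\label{sec:higher}

\begin{lemma}\label{lem:higher}
Suppose that $\|A\|_\infty\leq1$ on $[0,1]$ and $\int_0^1\|q\|_\infty^2\dd t\leq1$. Then $\|\nabla^mA\|_\infty\leq C_m$ and $\|\nabla^mq\|_\infty\leq C_m\|q\|_\infty$ on $[\frac12,1]$ for all $m$.
\end{lemma}

\begin{proof}
The preimage of a unit ball is covered by a bounded number of graphs of fixed size. All Sobolev norms in this proof are suprema over such preimages. In the graph coordinates we may use interior elliptic estimates, interpolation, and Moser's product inequality in $W^{m,2}\cap L^\infty$.

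Let $\bar E_m(t)=\sup_xE_m(x,t)$ and $\tau_m=\frac12-2^{-m-1}$. We show by induction that
\begin{equation}\label{eq:ind}
\sup_{[\tau_m,1]}\bar E_m+\sup_x\int_{\tau_m}^1Y_m(x,t)\dd t\leq C_m .
\end{equation}
Let $m\geq1$ and assume \eqref{eq:ind} for all smaller indices. On $[\tau_{m-1},1]$, the metric is then bounded in $W^{1,\infty}\cap W^{m,2}$ in graph coordinates. The equations $\operatorname{tr}q=0$ and $\operatorname{div}q=0$ form a first-order elliptic system. Differentiating it up to $m-1$ times and applying Moser's inequality to the commutators gives
\begin{equation}\label{eq:qm}
\|q\|_{W^{m,2}}\leq C\|q\|_\infty .
\end{equation}
By Moser's inequality again, $\nabla^m\psi$ and the sum in \eqref{eq:var} with $\phi=\psi$ are bounded in $L^2$ by $C\|q\|_\infty(1+\bar E_m)^{1/2}$. We integrate the term containing $\nabla^{m+2}\psi$ by parts twice and use
\[
\|\nabla^2(\eta_x^{2m+4}\nabla^mA)\|_2^2\leq C\big(Y_m(x)+\bar E_m\big).
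\]
Together with \eqref{eq:KS2} and Young's inequality, this yields
\begin{equation}\label{eq:gron}
\partial_tE_m(x,t)+cY_m(x,t)\leq C\big(1+\|q\|_\infty^2\big)\big(1+\bar E_m(t)\big).
\end{equation}
The same computation gives \eqref{eq:gron} for $m=0$ on $[0,1]$. Since $\bar E_0\leq C$ by the area bound, this starts the induction.

For $m\geq1$, interpolation and the induction hypothesis give $\int_{\tau_{m-1}}^1E_m(x,t)\dd t\leq C$ for every $x$. Multiply \eqref{eq:gron} by a function $\chi(t)$ that increases from $0$ at $\tau_{m-1}$ to $1$ at $\tau_m$. Integrate in time and then take the supremum over $x$. Gronwall's lemma bounds $\chi\bar E_m$, and \eqref{eq:ind} follows. Sobolev's inequality and \eqref{eq:qm} complete the proof.
\end{proof}

\subsection{Life-span bound}\label{sec:life}

\begin{proposition}\label{prop:life}
There are $\eps_1,c_0\in(0,1)$, depending only on $M$, with the following property. Let $f$ be defined on $[0,T_1)$ and suppose that
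\[
\varkappa(f(0),\rho)\leq\eps_1,\qquad\rho^{-4}T_1+\int_0^{T_1}\|q\|_\infty^2\dd t\leq c_0 .
\]
Then $\varkappa(f(t),\rho)\leq1$ for $0<t<T_1$, and
\begin{equation}\label{eq:smooth}
\|\nabla^mA\|_\infty\leq C_mt^{-\frac{m+1}4},\qquad\|\nabla^mq\|_\infty\leq C_mt^{-\frac m4}\|q\|_\infty .
\end{equation}
The map $f(t)$ converges smoothly to an immersion as $t\nearrow T_1$. After rescaling to $\rho=1$, we also have
\begin{equation}\label{eq:persist}
|E_0(x,t)-E_0(x,0)|\leq C\Big(\int_0^t\|v\|_2^2\dd s\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho=1$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int\big(|\nabla A|^2+|A|^4\big)\eta_x^2\dd\mu\leq C(Y+a).
\]
It follows from \eqref{eq:var} that
\begin{equation}\label{eq:D0}
\begin{aligned}
|D_0[\phi]|&\leq C\int|\phi|\big(|\nabla^2(\eta_x^4A)|+|A|^3\eta_x^4+|A|^2\eta_x^3\big)\dd\mu\\
&\leq C\|\phi\|_{L^2(\{\eta_x>0\})}(Y+a)^{1/2}.
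\end{aligned}
\end{equation}
For $\phi=\psi$, the last norm is at most $\|q\|_\infty a^{1/2}$. Let $\eps_0\leq\min\{\eps_*,1\}$, to be fixed below. As long as $\varkappa(f(t),1)\leq\eps_0$, inequality \eqref{eq:KS1} gives
\begin{equation}\label{eq:E0}
\partial_tE_0(x,t)+cY(x,t)\leq C\big(1+\|q\|_\infty^2\big)\eps_0 .
\end{equation}
The function $\bar E_0$ is continuous and satisfies $\bar E_0\leq\varkappa(f,1)\leq n_*\bar E_0$ for a universal covering number $n_*$. Choose $\eps_1$ and $c_0$ with $\eps_1+Cc_0\eps_0\leq\eps_0/(2n_*)$. A continuity argument then gives $\varkappa(f(t),1)\leq\eps_0/2$ on $[0,T_1)$. By \eqref{eq:E0}, also $\int_0^{T_1}Y\dd t\leq C$. So \eqref{eq:D0} with $\phi=v$ proves \eqref{eq:persist}.

We claim that $t^{1/4}\|A(t)\|_\infty<2$. If not, let this function attain a maximum of at least $2$ over a compact interval $[0,T']$ at the time $t_0$. Put $R=\|A(t_0)\|_\infty$. Then $R\geq2$, and $|A|\leq2R$ on $[t_0/2,t_0]$. After a parabolic dilation by $2R$, Lemma \ref{lem:higher} applies on the last unit time interval, because $\int\|q\|_\infty^2\dd t$ is scale invariant. The dilated surface has $|\nabla A|\leq C_1$ everywhere and $|A|=\frac12$ at some point. A unit ball around that point therefore contains an amount $\eps_2(M)>0$ of $\int|A|^2\dd\mu$. This is impossible if we fix $\eps_0\leq\eps_2$.

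The claim and Lemma \ref{lem:higher}, rescaled, give \eqref{eq:smooth}. Consequently $\|\nabla^mv\|_\infty$ is integrable near $T_1$ for each $m$. The metrics stay uniformly equivalent, and the smooth convergence follows by integrating in time, as in \cite[proof of Theorem 1.2]{KS02}.
\end{proof}

\begin{corollary}\label{cor:life}
Consider a maximal constrained flow of arbitrary energy with $T<\infty$, and let $M=\W(f(0))$. Then one of the following holds:
\begin{enumerate}[(i)]
\item for every $\rho>0$, we have $\varkappa(f(t),\rho)>\eps_1$ for all $t$ close to $T$;
\item $\int_0^T\|q\|_\infty^2\dd t=\infty$;
\item $f(t)$ converges smoothly to a degenerate immersion as $t\nearrow T$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) and (ii) fail, Proposition \ref{prop:life} applies on $[t,T)$ for some $t$ close to $T$. The smooth limit is degenerate, since the flow could otherwise be continued.
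\end{proof}

\subsection{Controlling the Lagrange multiplier}
With the radius $r$ from Lemma \ref{lem:norm}, the estimate we need is
\begin{equation}\label{eq:M}
\|q\|_\infty\leq K\big(\|v\|_2+r^{-2}\big).
\end{equation}
It is scale invariant, and by \eqref{eq:energy} it bounds $\|q\|_\infty$ in $L^2$ with respect to time. The next lemma does not involve the flow.

\begin{lemma}\label{lem:mult}
Fix $g_0$ and an isometric action of $G$. Let $f_j$ be $G$-symmetric conformal immersions of $(\Sigma,g_0)$ with $\W(f_j)\leq8\pi-\delta$. Let $q_j\in\Q^G$, and define $v_j$ by \eqref{eq:flow}. Suppose that
\[
\frac{\|q_j\|_\infty}{\|v_j\|_2+r_j^{-2}}\to\infty .
\]
Then a subsequence of $\tilde f_j$ converges to a weak embedding with $\langle q_*,\tilde A^0\rangle=0$ a.e.\ for some $0\neq q_*\in\Q^G$. Under Hypothesis \ref{hyp:sign} no such sequence exists, so that \eqref{eq:M} holds with a uniform constant $K$.
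\end{lemma}

\begin{proof}
Rescale and translate so that $r_j=1$ and $b_j=0$, and assume \eqref{eq:weak}. By \eqref{eq:factor}, the number $m_j=\max|q_j|_{g_0}$ is at least $c\|q_j\|_\infty$. Since $\Q^G$ has finite dimension, we may assume that $q_j/m_j\to q_*\neq0$.

Let $\phi\in C_c^\infty(\Sigma\setminus Z,\R^3)$. On its support, the conformal factors of $f_j$ are bounded above and below. The first variation of $\W$ therefore satisfies
\[
\Big|\int\E_j\langle N_j,\phi\rangle\dd\mu_j\Big|\leq C\int\big(|H_j|\,|\Delta_{g_j}\phi|+|A_j|^2|\mathrm d\phi|_{g_j}\big)\dd\mu_j\leq C(\phi).
\]
By the definition of $v_j$,
\[
\Big|\int\langle q_j/m_j,A_j^0\rangle\langle N_j,\phi\rangle\dd\mu_j\Big|\leq C(\phi)\,\frac{1+\|v_j\|_2}{m_j}\to0 .
\]
Rewrite the integral using \eqref{eq:transf}. It is the pairing of $\tilde A_j^0$, which converges weakly in $L^2$, with a factor that is bounded and converges a.e. Hence we may pass to the limit. As $\phi$ is arbitrary, $\langle q_*,\tilde A^0\rangle=0$ a.e.

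Now assume Hypothesis \ref{hyp:sign}. The curves $\Gamma$ do not depend on $j$, and along a subsequence neither does $\Sigma^+$. Apply \eqref{eq:flux} to $f_j$ and $q_*$. The left-hand side tends to zero, again by \eqref{eq:transf} and weak convergence. By \eqref{eq:factor} and the sign condition, the modulus of the right-hand side is at least
\[
c\int_\Gamma|\tilde f_j|^2\,|q_*(\nu_0,\nu_0)|\dd s_0\ \longrightarrow\ c\int_\Gamma|\tilde f|^2\,|q_*(\nu_0,\nu_0)|\dd s_0 .
\]
The last integrand has only finitely many zeros, so the limit is positive. This is a contradiction.
\end{proof}

\section{Proof of convergence}\label{sec:conv}

We treat both flows together, and we work with sequences of solutions.

\begin{hypothesis}\label{hyp:seq}
The $f_j$ are maximal $G_j$-symmetric solutions on $[0,T_j)$ with $\W(f_j(0))\leq8\pi-\delta$ and
\[
\D_j:=\W(f_j(0))-\lim_{t\nearrow T_j}\W(f_j(t))\to0 .
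\]
Either all of them are classical flows, or all are constrained flows in one conformal class. In the second case, they satisfy \eqref{eq:M} with a common constant $K$, and none of them converges smoothly to a degenerate immersion in finite time.
\end{hypothesis}

From now on we take $M=8\pi$ in Proposition \ref{prop:life}.

\begin{lemma}\label{lem:uniform}
Under Hypothesis \ref{hyp:seq}, there is $c_1>0$ such that the following holds for all large $j$. If $\varkappa(f_j(t),\rho)\leq\eps_1$, then $T_j>t+c_1\rho^4$, and Proposition \ref{prop:life} applies on $[t,t+c_1\rho^4]$.
\end{lemma}

\begin{proof}
Let $t'<T_j$ with $t\leq t'\leq t+c_1\rho^4$, and suppose that $\rho^{-4}(t'-t)+\int_t^{t'}\|q\|_\infty^2\leq c_0$. Proposition \ref{prop:life} and Lemma \ref{lem:scale} give $r^{-2}\leq C\rho^{-2}$ on $[t,t']$. By \eqref{eq:M} and \eqref{eq:energy},
\[
\rho^{-4}(t'-t)+\int_t^{t'}\|q\|_\infty^2\dd s\leq c_1+2K^2(\D_j+Cc_1)\leq\frac{c_0}2
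\]
if $c_1$ is small and $j$ is large. By continuity, this holds for all such $t'$. If $T_j\leq t+c_1\rho^4$, the flow has a smooth limit at $T_j$. By Hypothesis \ref{hyp:seq} it can then be continued, which contradicts maximality.
\end{proof}

\subsection{Sub-convergence}
Let $\rho_j$ be the largest radius with $\varkappa(f_j(0),\rho_j)\leq\eps_1$. By \eqref{eq:energy} and Lemma \ref{lem:uniform}, we can choose $s_j$ in the middle third of $[0,c_1\rho_j^4]$ with $\rho_j^2\|v_j(s_j)\|_2\to0$. Let $b_j,r_j,\tilde f_j$ be the data of Lemma \ref{lem:norm} for $f_j(s_j)$, and put $F_j=(f_j(s_j)-b_j)/r_j$. We pass to a subsequence satisfying \eqref{eq:weak}.

\begin{proposition}\label{prop:sub}
Under Hypothesis \ref{hyp:seq}, the ratio $\rho_j/r_j$ is bounded above and away from zero. A subsequence of $F_j$ converges smoothly on compact subsets of $\Sigma\setminus Z$ to the proper embedding $\hat f=\tilde f/|\tilde f|^2$. It solves \eqref{eq:EL}, with $q=0$ for the classical flow. If $Z\neq\emptyset$, then $\diam F_j\to\infty$, and for large $j$ the group $G_j$ has fixed points in $\Sigma$ that tend to $Z$.
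\end{proposition}

\begin{proof}
Rescale so that $r_j=1$. Proposition \ref{prop:life} and Lemma \ref{lem:scale} give $\rho_j\leq C$ and
\begin{equation}\label{eq:bounds}
\|\nabla^mA_{F_j}\|_\infty\leq C_m\rho_j^{-m-1}.
\end{equation}
Since $\varkappa(f_j(0),2\rho_j)>\eps_1$, some ball of radius $\rho_j/2$ contains a definite amount of $\int|A|^2\dd\mu$ at time $0$. By \eqref{eq:persist} and $\D_j\to0$, the concentric ball of radius $\rho_j$ still does so at time $s_j$. The area bound then yields points $z_j\in\Sigma$ with $|A_{F_j}(z_j)|\geq c/\rho_j$.

\emph{Step 1: $\rho_j$ stays away from zero.} Suppose that $\rho_j\to0$ along a subsequence. Put $\ell_j=\rho_j|\tilde f_j(z_j)|^2$. In standard flat or hyperbolic conformal coordinates of $g_{0,j}$ centred at $z_j$, define
\[
h_j(w)=\rho_j^{-1}\big(F_j(\ell_jw)-F_j(0)\big).
\]
The maps $\tilde f_j$ are uniformly Lipschitz. Hence $|\tilde f_j(\ell_jw)|/|\tilde f_j(0)|\to1$ locally uniformly in $w\in\C$. By \eqref{eq:factor}, the conformal factor $e^{u}$ of $h_j$ lies in $[C^{-1},C]$ on each compact set for large $j$, with $C$ independent of that set. We now use \eqref{eq:bounds} and elliptic estimates for the equations
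\begin{equation}\label{eq:ell}
-\Delta u=\kappa_1\kappa_2\,e^{2u},\qquad\Delta h_j=2e^{2u}HN .
\end{equation}
They show that a subsequence converges smoothly on compact sets to a conformal immersion $h\colon\C\to\R^3$. Its conformal factor lies in $[C^{-1},C]$. Moreover $A_h(0)\neq0$, $\int|A_h|^2\dd\mu<\infty$ and $\W(h)<8\pi$. By \eqref{eq:M},
\[
\rho_j^2\|q_j(s_j)\|_\infty\leq K\big(\rho_j^2\|v_j(s_j)\|_2+\rho_j^2\big)\to0 .
\]
So $h$ is an unconstrained Willmore immersion.

By \cite{MS}, the map $h$ is proper and its end has multiplicity one. Invert it about a point outside its image. We obtain a sphere of energy $\W(h)+4\pi<12\pi$ with finite total curvature, which is smooth and Willmore away from one point of density one. The Willmore equation is in divergence form, and the complement of that point is a disc. So the residue at that point vanishes, and the singularity is removable \cite{KS04,BR}. Smooth Willmore spheres of energy less than $12\pi$ are round \cite{Bry}. Thus $h$ is a plane, which contradicts $A_h(0)\neq0$.

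\emph{Step 2: the limit.} By \eqref{eq:factor}, the conformal factors of $F_j$ are bounded above and below on compact subsets of $\Sigma\setminus Z$. Smooth convergence there follows from \eqref{eq:bounds}, Step 1 and \eqref{eq:ell}. We have $\|v_j(s_j)\|_2\to0$, and $\|q_j(s_j)\|_\infty$ is bounded by \eqref{eq:M}. On the finite-dimensional space of transverse traceless tensors, the supremum over a fixed open set is a norm. Hence a subsequence of the multipliers converges, and $\hat f$ solves \eqref{eq:EL}.

\emph{Step 3: the case $Z=\{z\}$.} Here $\hat f$ is unbounded, so $\diam F_j\to\infty$. The conformal factor of $F_j$ with respect to $g_{0,j}$ is $G_j$-invariant. It tends to infinity at $z$ and is bounded on compact subsets of $\Sigma\setminus\{z\}$. The orbit $G_jz$ therefore shrinks to $z$. For large $j$, its circumcentre with respect to $g_{0,j}$ is unique and thus fixed by $G_j$.
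\end{proof}

\subsection{Full convergence}

\begin{proposition}\label{prop:full}
In Proposition \ref{prop:sub}, suppose that $Z=\emptyset$ and that $\W(f_j(t))\geq\W(\hat f)$ for all $j$ and $t$. Then, for large $j$ in the subsequence, $f_j$ converges to a solution of \eqref{eq:EL}. For the classical flow the limit is a Willmore embedding.
\end{proposition}

\begin{proof}
Rescale, translate and shift time so that the $j$-th flow starts at $F_j$. Write it as the normal graph of a function $w_j(t)$ over $\hat f$. Let $I_j$ be the maximal time interval on which this is possible with $\|w_j\|_{C^5}\leq\sigma$, where $\sigma$ is small. We have $w_j(0)\to0$ smoothly.

On $I_j$ we have $\varkappa(f_j(t),\rho_*)\leq\eps_1$ for a fixed $\rho_*>0$. By Lemma \ref{lem:uniform}, the flow exists for a fixed time beyond every $t\in I_j$. Furthermore,
\begin{equation}\label{eq:wm}
\|w_j(t)\|_{C^m}\leq C_m\qquad\text{for all }t\in I_j\text{ and all }m .
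\end{equation}
For $t$ bounded away from zero, this follows from \eqref{eq:smooth} applied from a slightly earlier time in $I_j$. For small $t$ we use the original interval $[0,c_1\rho_j^4]$, in whose middle third $s_j$ was chosen. Lemma \ref{lem:scale} and \eqref{eq:M} also give
\begin{equation}\label{eq:qv}
\|q_j\|_\infty\leq C(1+\|v_j\|_2)\qquad\text{on }I_j .
\end{equation}

Let $\Ll(w,\lambda)$ be the Lagrangian of Appendix \ref{app}, and let $\lambda_j(t)$ be the coordinate vector of $q_j(t)$. The graphs $w_j(t)$ have the same Teichm\"uller class as $\hat f$ in the constrained case. For both flows it follows that
\[
\Ll(w_j,\lambda_j)=\W(f_j),\qquad\|\nabla\Ll(w_j,\lambda_j)\|\leq C\|v_j\|_2 .
\]
We claim that there is $\theta\in(0,\frac12]$ with
\begin{equation}\label{eq:LS}
\big(\W(f_j(t))-\W(\hat f)\big)^{1-\theta}\leq C\|v_j(t)\|_2\qquad\text{on }I_j .
\end{equation}
This is trivial when $\|v_j\|_2\geq1$. Otherwise \eqref{eq:qv} bounds $\lambda_j$, and Lemma \ref{lem:LS} applies if $\sigma$ is small enough.

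If the energy reaches $\W(\hat f)$, the flow is stationary from then on. Up to that time, \eqref{eq:energy} and \eqref{eq:LS} give
\[
-\frac{\mathrm d}{\mathrm dt}\big(\W(f_j)-\W(\hat f)\big)^\theta\geq c\|v_j\|_2\geq c\|\partial_tw_j\|_{L^2}.
\]
Hence $\int_{I_j}\|\partial_tw_j\|_{L^2}\dd t\to0$ as $j\to\infty$. Interpolation with \eqref{eq:wm} shows that $\|w_j\|_{C^5}\leq\sigma/2$ on $I_j$ for large $j$. So $I_j=[0,\infty)$, and $w_j(t)$ converges in $L^2$ as $t\to\infty$. By \eqref{eq:wm}, it converges smoothly. Along suitable times we have $\|v_j\|_2\to0$, and there $q_j$ is bounded by \eqref{eq:qv}. The limit therefore solves \eqref{eq:EL}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We use the conformal parametrizations of Proposition \ref{prop:wp}, in which $g_0$ and the action of $G$ are fixed. If $T<\infty$ and $f(t)$ converges smoothly to a degenerate immersion, then (ii) holds. On compact subintervals of $[0,T)$, both $\|q\|_\infty$ and $r$ are bounded, the latter by \eqref{eq:factor}. So if \eqref{eq:M} fails for every $K$, it fails along times tending to $T$. Lemma \ref{lem:mult} then gives (ii).

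In the remaining case, choose any $t_j\nearrow T$. The flows $f(t_j+\cdot\,)$ satisfy Hypothesis \ref{hyp:seq}. If $Z=\{z\}$, Proposition \ref{prop:sub} gives (iii), and $z$ is fixed by $G$ as a limit of fixed points. If $Z=\emptyset$, then $\W(\hat f)=\inf_t\W(f(t))$, and Proposition \ref{prop:full} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
By Lemma \ref{lem:sign}, Hypothesis \ref{hyp:sign} holds, and all $G$-symmetric embeddings in question are non-degenerate. So the flow can be started. A smooth limit at a finite time would have energy below $8\pi$, so it would be embedded and non-degenerate. Lemma \ref{lem:mult} gives \eqref{eq:M}. By the preceding proof, (i) or (iii) of Theorem \ref{thm:general} holds.

It remains to exclude a fixed point of $G$. In case (a) this is assumed. In case (b), the inner normal at such a point would be a unit vector fixed by the prismatic group, and there is no such vector.
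\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
(a) Apply Proposition \ref{prop:sub} to $f(t_j+\cdot\,)$ for some $t_j\nearrow T$. Since $G$ has no fixed point, $Z=\emptyset$, and Proposition \ref{prop:full} applies. The group $\{\pm\mathrm{id}\}$ fixes no unit vector and hence no point of $\Sigma$.

(b) Let $\mathcal R$ be the set of embeddings that can be reached from $f_0$ by finitely many flow segments and M\"obius transformations. Put $m=\inf_{\mathcal R}\W$ and take a minimizing sequence in $\mathcal R$. Replace its members by their normalizations from Lemma \ref{lem:norm}, which also lie in $\mathcal R$. Let $f_j$ be the flows starting there. Their energies never drop below $m$, so Hypothesis \ref{hyp:seq} holds with trivial groups.

The diameters of $f_j(0)$ are bounded, and hence so are the radii $\rho_j$. By \eqref{eq:smooth}, we have $|v_j|\leq Ct^{-3/4}+C\|q_j\|_\infty t^{-1/4}$. Integration gives
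\begin{equation}\label{eq:displace}
\max_\Sigma|f_j(s_j)-f_j(0)|\leq C\rho_j .
\end{equation}
Suppose that $\rho_j\to0$ along a subsequence. Fix a non-contractible loop in $\Sigma\setminus Z$. By Proposition \ref{prop:sub}, its image under the reparametrized $f_j(s_j)$ has diameter $O(\rho_j)$. By \eqref{eq:displace}, the surfaces $f_j(0)$ contain non-contractible loops whose diameters in $\R^3$ tend to zero. But by \eqref{eq:weak}, a subsequence of reparametrizations of $f_j(0)$ converges uniformly to an injective map. The loops must then be small in $\Sigma$ and thus contractible, a contradiction.

So $r_j\geq c$, and $\diam F_j$ is bounded by \eqref{eq:displace}. Therefore $Z=\emptyset$ and $\W(\hat f)=m$. Proposition \ref{prop:full} shows that $f_j$ converges for some $j$.

(c) By assumption, all elements of the corresponding set $\mathcal R$ and their smooth limits are non-degenerate. By Lemma \ref{lem:mult}, estimate \eqref{eq:M} holds with one constant for all of them. The proof of (b) applies without change.
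\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Both flows converge by Theorems \ref{thm:mirror} and \ref{thm:classical}, and the limits inherit the symmetry. We show that the limits are tori of revolution if $n$ is large. Otherwise there are stationary solutions $f_j$ of one of the flows that have $n_j\to\infty$ mirrors but are not rotationally symmetric.

Up to automorphisms, a flat torus has only finitely many reflections. So Lemma \ref{lem:mult}, applied with a single mirror, gives \eqref{eq:M} with a common constant along a subsequence. Proposition \ref{prop:sub} applies with $Z=\emptyset$. After scaling and rigid motions, the mirrors contain the $x_3$-axis, and $f_j$ is the graph of $w_j\to0$ over a smooth embedding $\hat f$. The multipliers $\lambda_j$ are bounded, and we may assume that they converge.

Rotations about the $x_3$-axis preserve $\Ll(\,\cdot\,,\lambda_j)$ and hence its critical points. Put $\phi_j=\langle e_3\times f_j,N_j\rangle$. Then $\phi_j/\langle N_j,\hat N\rangle$ lies in the kernel of $D_w\nabla_w\Ll(w_j,\lambda_j)$. These operators converge in norm to a Fredholm operator from $W^{4,2}$ to $L^2$. Consequently
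\[
\|\phi_j\|_{C^1}\leq C\|\phi_j\|_{W^{4,2}}\leq C\|\phi_j\|_{C^0}.
\]
The function $\phi_j$ is odd with respect to each mirror. Every point of the surface has a mirror image within distance $C/n_j$ in $\R^3$. Since $f_j$ converges smoothly to an embedding, the same holds for the intrinsic distance. Thus $\|\phi_j\|_{C^0}\leq Cn_j^{-1}\|\phi_j\|_{C^1}$. For large $j$ we obtain $\phi_j\equiv0$, so $f_j$ is a torus of revolution, a contradiction.

Tori of revolution are isothermic. By \cite{HHN}, the isothermic conformally constrained Willmore tori of energy below $8\pi$ are the M\"obius images of product tori and two-lobed Delaunay tori. A Willmore torus of revolution of energy below $8\pi$ is a Clifford torus \cite{DMSS}.
\end{proof}

\appendix
\section{Well-posedness and the gradient inequality}\label{app}

Fix a smooth immersion $\hat f$ with normal $\hat N$, and let $f_w=\hat f+w\hat N$. The space $\Q(f_w)$ is the kernel of a first-order elliptic operator whose coefficients depend analytically on $w$. Its dimension $d$ is constant, equal to $2$ for $p=1$ and to $6p-6$ otherwise. By the implicit function theorem, $\Q(f_w)$ has a basis that depends analytically on small $w$. This holds both as a map $C^{k,\alpha}\to C^{k-1,\alpha}$ for $k\geq3$ and as a map $W^{4,2}\to W^{3,2}$.

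\begin{proof}[Proof of existence and uniqueness in Proposition \ref{prop:wp}]
Take $\hat f=f_0$ and restrict to $G$-symmetric graphs. Averaging over $G$ produces a basis $q_k(w)$ of $\Q^G(f_w)$ with the same regularity. Put $\psi_k=\langle q_k(w),A^0\rangle$ and $q=\sum_l\lambda_lq_l(w)$. Then \eqref{eq:orth} reads
\[
\sum_l\lambda_l\int\psi_k\psi_l\dd\mu=\int\big(-\langle\nabla H,\nabla\psi_k\rangle+|A^0|^2H\psi_k\big)\dd\mu .
\]
The matrix on the left is invertible for small $w$, because $f_0$ is non-degenerate. The right-hand side involves at most three derivatives of $w$. So $w\mapsto\langle q,A^0\rangle$ is smooth from $C^{k,\alpha}$ to $C^{k-2,\alpha}$ for every $k\geq3$.

The equation for $w$ is thus the graphical Willmore flow \cite{Sit} with a smooth perturbation of lower order. The theory of quasilinear parabolic equations in H\"older spaces \cite{Lun} gives a unique local solution, which is smooth by bootstrapping. Solving an ordinary differential equation for the reparametrization makes the velocity normal.
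\end{proof}

Let $\Pi(w)\in\R^d$ be the class of the metric of $f_w$ in an analytic chart of Teichm\"uller space. For small $w\in W^{4,2}(\Sigma)$ and $\lambda\in\R^d$, define
\[
\Ll(w,\lambda)=\W(f_w)-\lambda\cdot\big(\Pi(w)-\Pi(0)\big).
\]
For the classical flow we omit $\lambda$ and $\Pi$. Gradients refer to $L^2(\mathrm d\hat\mu)\times\R^d$.

\begin{lemma}\label{lem:LS}
For every $R>0$ there are $\sigma,C>0$ and $\theta\in(0,\frac12]$ such that
\[
|\Ll(w,\lambda)-\W(\hat f)|^{1-\theta}\leq C\|\nabla\Ll(w,\lambda)\|\qquad\text{if }\|w\|_{W^{4,2}}\leq\sigma\text{ and }|\lambda|\leq R .
\]
\end{lemma}

\begin{proof}
The energy and its gradient are analytic on $W^{4,2}$, the latter with values in $L^2$ \cite{CFS}. The derivative of the gradient has principal part $\frac12\Delta^2$ at $w=0$ and is Fredholm of index zero.

The Beltrami coefficient of $f_w$ depends analytically on $w$, and the projection from Beltrami coefficients to Teichm\"uller space is holomorphic \cite{Hub}. So $\Pi$ is analytic. The cotangent space of Teichm\"uller space is $\Q(f_w)$, and hence
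\[
D\Pi_k(w)\dot w=\int\langle q_k(w),A^0\rangle\langle N,\hat N\rangle\,\dot w\dd\mu
\]
for a basis $q_k(w)$ of $\Q(f_w)$. The coordinates of $q\in\Q(f_w)$ in Section \ref{sec:conv} refer to this basis. It is analytic in $w$. Indeed, its coefficients in the analytic basis constructed above are obtained by evaluating the differential of the Teichm\"uller projection on $d$ fixed variations of the metric. Consequently $\nabla\Pi_k$ is analytic with values in $W^{2,2}$, and its derivative is compact as a map into $L^2$.

It follows that $\Ll$ and $\nabla\Ll$ are analytic and that $D\nabla\Ll(0,\lambda_*)$ is Fredholm of index zero for every $\lambda_*$. Note that $\Ll(0,\lambda_*)=\W(\hat f)$. If $(0,\lambda_*)$ is a critical point, the asserted inequality holds near it by the abstract {\L}ojasiewicz--Simon inequality \cite{Chi,Rup20}. If it is not critical, $\|\nabla\Ll\|$ is bounded below near it, and the inequality is trivial there. Cover $\{0\}\times\{|\lambda|\leq R\}$ by finitely many such neighbourhoods and take the smallest $\theta$.
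\end{proof}

\end{document}
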